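\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\VV{\mathbb V}
\def\ZZ{\mathbb Z}
\def\ML{\mathcal L}
\def\1{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title{The turnover of top lists in the Wright--Fisher model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Wright--Fisher model with $N$ individuals and innovation probability $\mu$ we consider the list of the $y$ most frequent types. Bentley, Lipo, Herzog and Hahn (2007) conjectured that in equilibrium $y\sqrt\mu$ types enter this list per generation, whatever the value of $N$. We determine the mean turnover asymptotically when $N\mu$ and $1/\mu$ grow faster than all powers of $\log N$. Whenever the list ends among types of large size, the turnover is equivalent to $\Psi(\lambda)$. Here $\lambda$ is the density of types at the end of the list, and $\Psi$ is an explicit function arising from a Poisson system of Gaussian walks. It follows that the conjecture fails by an unbounded factor and that no power law in $N,\mu,y$ holds. The formula also explains why the conjecture fits simulations over a wide range. The proof couples the sizes of the types with independent walks and uses an exact balance equation for the list.
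\end{abstract}

\section{Introduction and main result}

The Wright--Fisher model with infinitely many types describes a population of constant size $N$ with discrete generations. Each individual, independently of the others, is of a completely new type with probability $\mu$. Otherwise it copies the type of a uniformly chosen member of the previous generation. The model goes back to Kimura and Crow \cite{KC}. Under the name \emph{random copying} it serves as a null model for the popularity of first names, songs and words. We consider it in equilibrium, with generations $t\in\ZZ$, and call the number $X_i(t)$ of individuals of type $i$ the \emph{size} of this type.

Often the only available data are top lists. Let $\ML_t$ consist of the $y$ largest types in generation $t$, or of all types present if there are fewer than $y$. Ties may be broken by any rule that does not depend on the future. The \emph{turnover} and its mean are
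\[
Z:=|\ML_1\setminus\ML_0|,\qquad z:=\EE Z .
\]
On the basis of simulations, Bentley, Lipo, Herzog and Hahn \cite{BLHH} proposed the formula
\[
z= y\sqrt\mu ,
\]
which is known as \emph{Bentley's conjecture}. This formula and its variants are used to test for neutrality, see \cite{AB,Ruck}. Eriksson, Jansson and Sj\"ostrand \cite{EJS} studied a different model, with overlapping generations, and obtained there an asymptotic version of the formula with a correction. For the Wright--Fisher model the results known to us are numerical. Evans and Giometto \cite{EG} found deviations from the conjecture, and a change of regime near $N\mu=0.15\,y$. They fitted a power law $2z=1.38\,\mu^{0.55}y^{0.86}N^{0.13}$, noticed that the exponent of $N$ changes with the range of the simulations, and left the dependence on $N$ as an open problem.

In this paper we find the asymptotics of $z$ as $N\to\infty$. Put $\theta:=2N\mu$ and $L:=\log N$. We assume throughout that
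\begin{equation}\label{ass}
L^c/\theta\to0\quad\text{and}\quad \mu L^c\to0\qquad\text{for every }c>0 .
\end{equation}
This includes $\mu=N^{-\alpha}$ for all $0<\alpha<1$. With $E_1(u):=\int_u^\infty e^{-v}\,dv/v$, define $u$, $x$ and $\lambda$ by
\begin{equation}\label{par}
\theta E_1(u)=y,\qquad x:=\frac u{2\mu},\qquad \lambda:=\frac{\theta e^{-u}}{\sqrt x}.
\end{equation}
The number $x$ is the typical size of the last type on the list. Let $\xi$ be standard normal and $g(s):=\EE(s+\xi)^+$. Given $\xi$, let $P_+$ and $P_-$ be independent Poisson variables with means $\lambda g(\xi)$ and $\lambda g(-\xi)$, and set
\[
\Psi(\lambda):=\EE(P_+-P_-)^+ .
\]

\begin{theorem}\label{main}
Assume \eqref{ass} and let $y=y_N$ be any sequence of positive integers.
\begin{enumerate}
\item[(i)] If $x\to\infty$, then $z\sim\Psi(\lambda)$.
\item[(ii)] If $x\to0$, then $z=N\mu+o(1)$.
\end{enumerate}
\end{theorem}

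The two cases mean that $y/\theta-\log(1/\mu)$ tends to $-\infty$ and to $+\infty$, respectively. Thus the change of regime occurs at $y\sim2N\mu\log(1/\mu)$, and not at a fixed ratio $y/(N\mu)$. The only lists not covered are those with $y=\theta\log(1/\mu)+O(\theta)$, which end among types of bounded size.

Let us compare the theorem with the conjecture. By Lemma \ref{poisson} below, the factor $\kappa(\lambda):=\sqrt{2\pi}\,\Psi(\lambda)/\lambda$ lies in $[1,\sqrt2]$. It tends to $\sqrt2$ as $\lambda\to0$ and to $1$ as $\lambda\to\infty$. Inserting \eqref{par} and using $E_1(u)\sim e^{-u}/u$ for large $u$ gives the following.

\begin{corollary}
If $x\to\infty$, then
\[
\frac z{y\sqrt\mu}\sim\kappa(\lambda)F(u),\qquad F(u):=\frac{e^{-u}}{\sqrt{\pi u}\,E_1(u)} .
\]
In particular $z\sim\kappa(\lambda)\,y\sqrt{\mu\log(\theta/y)/\pi}$ if $y=o(\theta)$, and $z\sim y\sqrt{2\mu\log\theta/\pi}$ if $y$ is fixed.
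\end{corollary}

The function $F$ tends to infinity at both ends of its domain, so Bentley's formula can be wrong by an arbitrarily large factor. Taking $y$ fixed and $\mu=N^{-\alpha}$ shows that no power law holds either. On the other hand $F$ is very flat. Numerically it stays between $0.84$ and $1.11$ for $0.05\le y/\theta\le3$, which accounts for the success of the conjecture. The table compares $2\lambda/\sqrt{2\pi}$, the form of $2\Psi(\lambda)$ for large $\lambda$, with the simulations for $N=10^5$ in \cite[Table I]{EG}. The factor $2$ appears because \cite{EG} counts both entries and exits.
\[
\begin{array}{cc|ccc}
\mu&y&\text{simulated }2z&2\lambda/\sqrt{2\pi}&2y\sqrt\mu\\ \hline
0.0012&200&11.9&11.7&13.9\\
0.0024&200&17.6&17.4&19.6\\
0.0012&400&24.3&24.1&27.7\\
0.0024&400&33.3&33.1&39.2
\end{array}
\]

\medskip
We now describe the proof. On the scale $2\sqrt{X_i}$ a large type makes an approximately standard normal step in each generation, and $\lambda$ is the mean number of types per unit length near the size $x$. If the types formed a Poisson process and moved independently, as in Harris' particle system \cite{Ha}, the mean turnover would be $\Psi(\lambda)$. This is shown in Section \ref{sec:poisson}. There are two obstacles. The equilibrium of the whole population has no known closed form. Moreover the turnover is decided in a window of length of order one, whose random location may fluctuate on a much larger scale.

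Section \ref{sec:sizes} gives the mean and the concentration of the numbers of types of given sizes. In Section \ref{sec:coupling} we show that, up to a common shift which does not affect ranks, types of similar size follow independent Gaussian walks for many generations. Replacing the families of a population of constant size by independent processes is an established device; see Dahmer and Kersting \cite{DK} for a coupling with branching processes in the Moran model. We need an error smaller than a single step, and obtain it from the approximation of Koml\'os, Major and Tusn\'ady \cite{KMT}. In Section \ref{sec:density} we iterate the coupling to control the density of types on small scales. The strategy of first proving a local density estimate and then using a short Gaussian evolution is borrowed from random matrix theory \cite{EY}.

The theorem is proved in Section \ref{sec:proof}. One more ingredient is needed when $\lambda$ is small, so that an entry is a rare event. In equilibrium, what the listed types lose on average must be regained through new entries. This balance is a discrete relative of the leakage formula for ranked portfolios \cite{Fe}, and it determines the probability of an entry.

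\medskip
{\it Notation.} The letters $c,C$ denote positive constants which may vary. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Passing to subsequences, we may and do assume that either $u$ is bounded or $u\to\infty$.

\section{The sizes of the types in equilibrium}\label{sec:sizes}

Let $m_j:=(1-\mu)j$ and let $B_j$ be binomial with parameters $N$ and $m_j/N$. This is the next size of a type of size $j$. Write $Pf(j):=\EE f(B_j)$. Chernoff's bound and the inequality $a\log(a/m)-a+m\ge(\sqrt a-\sqrt m)^2$ give
\begin{equation}\label{tail}
\PP\big(\pm(\sqrt{B_j}-\sqrt{m_j})\ge t\big)\le e^{-t^2},\qquad t\ge0 .
\end{equation}
The mean number of types of size $j\ge1$ is $G(j)=N\mu\sum_{t\ge0}P^t(1,j)$. Hence, if $f(0)=0$,
\begin{equation}\label{stat}
\sum_jG(j)\big(Pf(j)-f(j)\big)+N\mu f(1)=0 .
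\end{equation}
For real $k\ge0$ let $R_t(k)$ be the number of types of size greater than $k$ in generation $t$, and put
\[
\Gamma(k):=\EE R_0(k),\qquad W(k):=\sum_{j>k}jG(j),\qquad \lambda_k:=\frac{2\mu W(k)}{\sqrt k}.
\]
Note that $W(0)=N$.

\begin{lemma}\label{conc}
We have $\VV R_0(k)\le\Gamma(k)$. Moreover, w.o.p.\ $|R_0(k)-\Gamma(k)|\le L(\sqrt{\Gamma(k)}+L)$ for all $k$.
\end{lemma}

\begin{proof}
Multinomial vectors are negatively associated \cite{JP}. In particular, for positive functions of different coordinates which are all increasing or all decreasing, the mean of the product is at most the product of the means. Let $f>0$ be monotone with $f(0)=1$. Treating the number of innovations as one more coordinate, we obtain
\[
\EE\prod_if(X_i(0))\le\big(1+\mu(f(1)-1)\big)^N\,\EE\prod_iPf(X_i(-1)).
\]
The function $Pf$ has the same properties as $f$, and $P^nf\to1$. Iteration therefore bounds the left-hand side by $\exp\sum_jG(j)(f(j)-1)$. With $f(j)=\exp(s\1_{\{j>k\}})$ this reads $\EE e^{sR_0(k)}\le\exp((e^s-1)\Gamma(k))$ for all real $s$. Expansion at $s=0$ gives the first claim, and Chernoff's bound gives the second.
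\end{proof}

Diffusion theory predicts $G(j)\approx\theta e^{-2\mu j}/j$, see \cite{KC}. We need this on the scale $\sqrt j$ and far into the tail. Let
\[
K:=L^2/\mu ,
\]
so that $\mu\sqrt K\to0$ and $K/N\to0$ by \eqref{ass}. Define $\tau(j,v):=\EE(B_j-v)^+-(m_j-v)^+$, which is the smaller of $\EE(B_j-v)^+$ and $\EE(v-B_j)^+$. Applying \eqref{stat} to $f(j)=(j-v)^+$ yields
\begin{equation}\label{tanaka}
\mu W\Big(\frac v{1-\mu}\Big)\le\sum_jG(j)\tau(j,v)\le\mu W(v),\qquad v\ge1 .
\end{equation}
Integration of \eqref{tail} shows that
\begin{equation}\label{taubound}
\tau(j,v)\le C(1+\sqrt v)\,e^{-(\sqrt v-\sqrt{m_j})^2}.
\end{equation}
Conversely, $\tau(j,v)\ge c\sqrt v$ if $1\le v\le3K$ and $v\le j\le v+\sqrt v$. This follows from the central limit theorem for large $v$, and from the Poisson limit for bounded $v$. Consequently, for $1\le v\le3K$,
\begin{equation}\label{apriori}
\sum_{v\le j\le v+\sqrt v}G(j)\le\frac{C\mu W(v)}{\sqrt v},\qquad W(v)-W(v+\sqrt v)\le C\mu\sqrt v\,W(v).
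\end{equation}

\begin{lemma}\label{local}
Let $k\to\infty$ with $k\le K$. Let $|f_N(j)|\le Ce^{-c(\sqrt j-\sqrt k)^2}$, and suppose that, for all but finitely many $s$, we have $f_N(j)\to f(s)$ whenever $2\sqrt j-2\sqrt k\to s$. Then
\[
\frac1{\lambda_k}\sum_jG(j)f_N(j)\to\int f(s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\sigma_N$ be the measure with mass $G(j)/\lambda_k$ at $2\sqrt j-2\sqrt k$. The sizes $j>2K$ contribute at most $Ce^{-cK}W(k)/(K\lambda_k)\to0$ to the expression in the lemma, so we may discard them. By \eqref{apriori},
\[
W(j)\le W(k)\exp\big(C\mu\sqrt K(|\sqrt k-\sqrt j|+1)\big),\qquad j\ge1 .
\]
Together with $\sqrt{k/j}\le1+|\sqrt k-\sqrt j|$ and \eqref{apriori} this gives $\sigma_N([s,s+1])\le Ce^{|s|}$. For fixed $s$ it also gives $\limsup\sigma_N([s,s+1])\le C$, with $C$ independent of $s$. It thus suffices to show that every vague limit point $\sigma$ is Lebesgue measure.

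Apply \eqref{stat} to $\chi(2\sqrt j-2\sqrt k)$, where $\chi$ is continuous with compact support. By the central limit theorem, with domination from \eqref{tail}, the measure $\sigma$ is invariant under convolution with the standard normal law. Its Fourier transform is therefore supported at the origin, and $\sigma$ has a polynomial density. Since $\sigma$ is bounded on unit intervals, the density is a constant $\gamma$.

Finally divide \eqref{tanaka} with $v=k$ by $\lambda_k\sqrt k$. Both outer terms tend to $1/2$, by \eqref{apriori} and $\mu k=o(\sqrt k)$. By \eqref{taubound} the middle term tends to $\gamma\int\EE(\xi-|s|)^+ds=\gamma/2$. Hence $\gamma=1$.
\end{proof}

Since the sequence $k$ is arbitrary, the lemma holds uniformly as $N$ and $k$ tend to infinity with $k\le K$. Put $d(j):=\mu\sqrt j+1/(4\sqrt j)$.

\begin{lemma}\label{global}
\begin{enumerate}
\item[(a)] Uniformly in $0\le k\le k'\le K$ we have $\log(W(k)/W(k'))=(2+o(1))\mu(k'-k)+o(1)$. In particular $W(K)$ is negligible, and w.o.p.\ all sizes are at most $K$.
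\item[(b)] If $k\to\infty$ and $k\le K$, then $\Gamma(k)=\theta E_1(2\mu k)+o(\theta)$.
\item[(c)] If $\mu k\to\infty$ and $k\le K/2$, then $\Gamma(k)\sim W(k)/k$.
\item[(d)] If $k\to\infty$ and $k\le K/2$, then $\sum_{j>k}G(j)d(j)\sim\lambda_k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v':=v+\sqrt v$. Lemma \ref{local} gives $W(v)-W(v')\sim2\mu\sqrt v\,W(v)$ for large $v\le K$. We sum the logarithms over consecutive windows $(v,v']$. Bounded sizes are covered by the estimate $N-W(v)\le C\mu Nv$, which follows from \eqref{apriori}.

(b) Integrate \eqref{tanaka} over $v\ge k$ with respect to $dv/v$. The two outer integrals differ by $O(\mu^2N)$. By (a), the last estimate and dominated convergence, $\int_1^\infty|W(v)/N-e^{-2\mu v}|\,dv/v\to0$. So both outer integrals equal $\frac12\theta E_1(2\mu k)+o(\theta)$. For the middle term we use $\int_0^\infty\tau(j,v)\,dv=\frac12m_j(1-m_j/N)$ and \eqref{taubound}, which give
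\[
\int_k^\infty\tau(j,v)\frac{dv}v=\1_{\{j>k\}}\Big(\frac12+O\Big(\frac1{\sqrt j}+\frac jN\Big)\Big)+O\big(e^{-c(\sqrt j-\sqrt k)^2}\big).
\]
By \eqref{apriori}, (a) and Lemma \ref{local}, the error terms summed against $G$ are $O(\theta/\sqrt k+1)=o(\theta)$.

(c) We have $\Gamma(k)\le W(k)/k$ and $\Gamma(k)\ge(W(k)-W((1+\eta)k))/((1+\eta)k)$ for $0<\eta<1$. Now use (a).

(d) By Lemma \ref{local}, the window $(v,v']$ contributes
\[
(1+o(1))\lambda_vd(v)=(1+o(1))\,\mu\Big(\frac{W(v)}{\sqrt v}-\frac{W(v')}{\sqrt{v'}}\Big).
\]
These terms telescope. By (a), the sizes beyond $K$ contribute $o(\lambda_k)$.
\end{proof}

Let $b_t$ be the $y$-th largest size in generation $t$, and let $x_*$ be the least integer with $\Gamma(x_*)\le y$.

\begin{lemma}\label{threshold}
Let $x\to\infty$. Then $x_*\sim x$, $\lambda_{x_*}\sim\lambda$ and $y-\Gamma(x_*)=o(\lambda)$. W.o.p.\ $x_*/2\le b_0\le K$. If $u\to\infty$, then also $\Gamma(x_*)\sim y$, $\lambda\sim2\mu\sqrt x\,y$, and $\PP(b_0\ge(1-\eta)x)\to1$ for all $\eta>0$.
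\end{lemma}

\begin{proof}
The standard bounds $1/(1+u)\le e^uE_1(u)\le\log(1+1/u)$ and $u\ge2\mu$ give
\begin{equation}\label{ubound}
y/L\le\theta e^{-u}\le(1+u)y,\qquad u\le\log\theta+\log L\le2L .
\end{equation}
In particular $x\le L/\mu$. Once we know that $x_*\sim x$, Lemma \ref{local} gives $0\le y-\Gamma(x_*)<G(x_*)=o(\lambda_{x_*})$.

If $u$ is bounded, then Lemma \ref{global}(b) shows that $x_*\sim x$, and (a) shows that $W(x_*)\sim Ne^{-u}$. Moreover $\Gamma(x_*/2)-y\ge c\theta$ and $\Gamma(x_*/2)\le C\theta L$, so $b_0\ge x_*/2$ w.o.p.\ by Lemma \ref{conc}.

If $u\to\infty$, then (a) and (c) give $\log(\theta/\Gamma(sx))\sim su$ for fixed $s>0$, while $\log(\theta/y)\sim u$. Hence $x_*\sim x$ and $\Gamma((1-\eta)x)/y\to\infty$. By \eqref{ubound} also $\Gamma(x_*/2)\ge\theta^{1/3}$. The claims on $b_0$ now follow from Lemma \ref{conc}. By (c), $\lambda_{x_*}\sim2\mu\sqrt x\,\Gamma(x_*)=o(\Gamma(x_*))$. Therefore $\Gamma(x_*)\sim y$ and $\lambda_{x_*}\sim uy/\sqrt x\sim\lambda$.
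\end{proof}

From now on, when $x\to\infty$, \emph{we write $x$ and $\lambda$ for $x_*$ and $\lambda_{x_*}$}. By Lemma \ref{poisson} below this does not affect the claim $z\sim\Psi(\lambda)$. From \eqref{ubound} we retain
\begin{equation}\label{crude}
\frac y{2L}\le\lambda\sqrt x\le4Ly,\qquad\mu\le\frac{2L}x,\qquad\frac xN\le\frac{4L}\theta .
\end{equation}
In particular $\lambda\ge1/N$, so negligible quantities are $o(\lambda)$.

\section{Coupling the types with independent Gaussian walks}\label{sec:coupling}

In this section and the next we assume that $x$ exceeds every power of $L$. The \emph{position} of a size $j$ is $2\sqrt j-2\sqrt x$, and $\varphi_i(t)$ denotes the position of $X_i(t)$. Taylor's formula and \eqref{tail} give, for $x/8\le j\le K$,
\begin{equation}\label{drift}
\delta(j):=2\sqrt j-\EE\,2\sqrt{B_j}=\bar\delta(j)+O(j^{-3/2}),\qquad
\bar\delta(j):=2\big(1-\sqrt{1-\mu}\big)\sqrt j+\frac{1-m_j/N}{4\sqrt{m_j}} .
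\end{equation}
In particular $\delta(j)\sim d(j)$, uniformly in this range.

\begin{lemma}\label{coupling}
Let $1\le T\le x/L^8$ be an integer. Let $k\in[x/2,K]$ be determined by the history up to time $0$, let $a$ be its position, and let $I$ be the set of types with $|\varphi_i(0)-a|\le L^2\sqrt T$. On an extension of the probability space there are variables $C_t$ and processes $Y_i$, $i\in I$, with the following properties. Given the history up to time $0$, the $Y_i$ are independent random walks with standard normal steps and $Y_i(0)=\varphi_i(0)$. W.o.p., for all $t\le T$:
\begin{enumerate}
\item[(i)] for $i\in I$ we have $|\varphi_i(t)-\varphi_i(0)|\le CL\sqrt T$ and $|\varphi_i(t)-Y_i(t)-C_t|\le\varepsilon_T$, where $|C_t|\le\sqrt T$ and
\[
\varepsilon_T:=L^4\Big(\sqrt{\frac Tx}+\frac T{\sqrt N}+\frac{T^{3/2}}x\Big)\le\frac{3L^4T}{\sqrt x};
\]
\item[(ii)] all other types, including new ones, stay on their side of $a$, at distance at least $L^2\sqrt T/2$.
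\end{enumerate}
\end{lemma}

\begin{proof}
W.o.p.\ all sizes are at most $K$ during the $T$ generations. By \eqref{tail}, the steps of each $\varphi_i$ are then sub-Gaussian with a universal constant, and w.o.p.\ they are bounded by $L$. While the size is at least $x/8$, their conditional means are $O(T^{-1/2})$ by \eqref{drift} and \eqref{crude}. By Azuma's inequality, w.o.p.\ no type moves by more than $CL\sqrt T$ during a period in which its size is at least $x/8$. As $L^2\sqrt T\le\sqrt x/L^2$, this proves (ii) and the first claim in (i).

To produce generation $t+1$, assign to the types disjoint subintervals of $[0,1]$ of lengths $m_{X_i(t)}/N$. Use the rest of $[0,1]$ for innovations, and throw $N$ independent uniform points. The theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} couples their empirical distribution function $F_N$ with a Brownian bridge $w(s)-sw(1)$, where $w$ is a Brownian motion, such that
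\[
\PP\Big(\sup_s\big|N(F_N(s)-s)-\sqrt N(w(s)-sw(1))\big|>C\log N+h\Big)\le Ce^{-ch},\qquad h>0 .
\]
We use independent copies of this coupling in different generations. Let $\zeta_t:=w(1)$, and let $\xi_{i,t}$ be the normalised increment of $w$ over the interval of type $i$. For an extinct type take a further independent normal variable. Given the past, the $\xi_{i,t}$ are independent and standard normal. We take them as the steps of the $Y_i$.

With $m=m_{X_i(t)}$ we have w.o.p.\ $X_i(t+1)=m+\sqrt m\,\xi_{i,t}-m\zeta_t/\sqrt N+O(L^2)$. Taking square roots gives
\[
\varphi_i(t+1)-\varphi_i(t)=\xi_{i,t}-\delta(X_i(t))-\sqrt{m/N}\,\zeta_t+\rho_{i,t},\qquad i\in I,
\]
where $|\rho_{i,t}|\le CL^2/\sqrt x$ w.o.p. By the definition of $\delta$, the remainder $\rho_{i,t}$ has conditional mean zero. Its second moment is bounded by a power of $N$, so truncation changes the mean by a negligible amount. Azuma's inequality then bounds the partial sums of the $\rho_{i,t}$ by $CL^3\sqrt{T/x}$ w.o.p.

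Now put $C_t:=-t\bar\delta(k)-\sqrt{m_k/N}\sum_{s<t}\zeta_s$. By \eqref{crude} and $K/N=2L^2/\theta$, w.o.p.\ $|C_t|\le\sqrt T$. It remains to estimate the effect of replacing $X_i(t)$ by $k$, where $|\sqrt{X_i(t)}-\sqrt k|\le L^2\sqrt T$. The derivative of $\bar\delta(j)$ with respect to $\sqrt j$ is $O(\mu+1/x)=O(L/x)$, so the drift terms change by at most $CL^3T^{3/2}/x$ in total. The terms containing $\zeta_t$ change by a martingale with conditionally normal increments of standard deviation at most $L^2\sqrt{T/N}$. W.o.p.\ it is bounded by $L^3T/\sqrt N$.
\end{proof}

\section{The density of types on small scales}\label{sec:density}

Lemma \ref{conc} determines the number of types in an interval only if this number is much larger than $\sqrt y$. The coupling removes this restriction.

\begin{proposition}\label{density}
Suppose that $x$ exceeds every power of $L$, that $y\ge L^{40}$ and that $\lambda<L\sqrt y$. Let $r_*:=\max(L^8/\lambda,1/L)$. Then w.o.p.\ every subinterval of $[-\sqrt x/L^3,\sqrt x/L^3]$ of length $r\ge r_*$ contains $(1+o(1))\lambda r$ of the positions $\varphi_i(0)$, with a deterministic and uniform $o(1)$. Moreover, w.o.p.\ the position of $b_0$ is $O(\sqrt x/L^{17})$.
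\end{proposition}

\begin{proof}
Call a generation \emph{$(r,\eta,\varrho)$-regular} if every interval $J\subset[-\varrho,\varrho]$ with $|J|\ge r$ contains between $(1-\eta)\lambda|J|$ and $(1+\eta)\lambda|J|$ positions. Put $\varrho_0:=2\sqrt x/L^3$ and $r_0:=L^2\sqrt y/\lambda$. By the assumptions and \eqref{crude},
\[
\max(L,r_*)\le r_0\le2\sqrt x/L^{17}.
\]
For sizes $k$ with position in $[-\varrho_0,\varrho_0]$ we have $k\sim x$ and $\mu|k-x|\to0$. Thus $\lambda_k\sim\lambda$ by Lemma \ref{global}(a). By Lemma \ref{local}, a subinterval $J$ with $|J|\ge1$ contains $(1+o(1))\lambda|J|$ positions on average. By \eqref{crude}, $\Gamma(k)\le2y$ in this range. Lemma \ref{conc} now shows that w.o.p.\ generation $0$ is $(r_0,\eta_0,\varrho_0)$-regular for some $\eta_0=o(1)$. It also shows that $|R_0(x)-y|\le CL\sqrt y$, so the position of $b_0$ lies in $[-r_0,r_0]$.

Suppose that generation $0$ is $(r,\eta,\varrho)$-regular, where $r_*\le r\le r_0$, $\eta\le1/2$ and $\varrho\le\varrho_0$. Let $T:=\lceil L^6r^2\rceil$ and $r':=\max(r/2,r_*)$. We claim that, apart from an event of negligible probability, generation $T$ is
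\[
\big(r',\ \eta+CL^{-3},\ \varrho-CL^5r\big)\text{-regular}.
\]
Apply Lemma \ref{coupling} at points $a$ of a grid of mesh $\sqrt T$ with $|a|\le\varrho-L^2\sqrt T$. Divide the initial window into intervals of length between $r$ and $2r$. The normal density with variance $T$ has total variation $O(T^{-1/2})$, and $r/\sqrt T\le L^{-3}$. Hence the sum of the densities of the $Y_i(T)$ differs from $\lambda$ by at most $\lambda(\eta+CL^{-3})$ on $[a-4\sqrt T,a+4\sqrt T]$.

Consider subintervals of this interval with length between $r'/2$ and $3r'$. The number of $Y_i(T)$ in such an interval is a sum of independent indicators with mean at least $cL^8$. By Bernstein's inequality its relative deviation from the mean is w.o.p.\ $O(L^{-3})$. Using endpoints on a grid of mesh $r'/L^3$, we obtain this for all these intervals simultaneously. We have $|C_T|\le\sqrt T$ and $\varepsilon_T\le Cr/L^7$, and no type outside $I$ comes near $a$. So the estimate carries over to the positions $\varphi_i(T)$, for all intervals of length between $r'$ and $2r'$. Longer intervals are unions of these, and the claim follows.

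By stationarity, generation $T$ has the same law as generation $0$. After at most $L$ applications of the claim we reach the scale $r_*$. In total $\eta$ has increased by $O(L^{-2})$ and $\varrho$ has decreased by $O(L^5r_0)=o(\varrho_0)$.
\end{proof}

\section{The turnover of a Poisson system}\label{sec:poisson}

Let $e_j$ and $\xi_j$, $j\in\ZZ$, be independent standard exponential and standard normal variables. Define points $q_j$ by $q_0=0$ and $q_j-q_{j+1}=e_j/\lambda$, and move them to $q_j':=q_j+\xi_j$. The points with $j\le0$ form the upper group, and the others form the lower group. The turnover $Z_\lambda$ is the number of $k\ge1$ such that, after the move, the $k$-th highest point of the lower group lies above the $k$-th lowest point of the upper group. For finitely many points this is the number of entries into the list.

Increasing $\lambda$ moves the lower points up and the upper points down, so $Z_\lambda$ is non-decreasing in $\lambda$. It is at most the number of points which cross or start from $0$, that is, at most one plus a Poisson variable with mean below $\lambda$.

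\begin{lemma}\label{poisson}
We have $\EE Z_\lambda=\Psi(\lambda)$ and $\lambda/\sqrt{2\pi}\le\Psi(\lambda)\le\lambda/\sqrt\pi$. The lower bound is asymptotically exact as $\lambda\to\infty$, and the upper bound as $\lambda\to0$. If $\lambda'\sim\lambda$, then $\Psi(\lambda')\sim\Psi(\lambda)$.
\end{lemma}

\begin{proof}
Let $D_j:=\#\{l<j:q_l'<q_j'\}-\#\{l>j:q_l'>q_j'\}$. The sequence $(D_j)$ is stationary. Given $\xi_0$, the two counts in $D_0$ are independent Poisson variables with means $\lambda g(\xi_0)$ and $\lambda g(-\xi_0)$. Suppose that $j\ge1$, that $q_j'$ is the $k$-th highest point of the lower group, and that $n$ points of the upper group lie below it. Then $D_j=n+j-k$, so $n\ge k$ if and only if $D_j\ge j$. Thus
\[
\EE Z_\lambda=\sum_{j\ge1}\PP(D_j\ge j)=\sum_{j\ge1}\PP(D_0\ge j)=\Psi(\lambda).
\]
Since $g(s)-g(-s)=s$, Jensen's inequality and the conditional variance give $0\le\Psi(\lambda)-\lambda\EE\xi^+\le C\sqrt\lambda$, where $\EE\xi^+=1/\sqrt{2\pi}$. Furthermore $\EE g(\xi)=1/\sqrt\pi$ and
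\[
\lambda\,\EE\big(g(\xi)e^{-\lambda g(-\xi)}\big)=\EE(P_+;P_-=0)\le\Psi(\lambda)\le\EE P_+=\lambda/\sqrt\pi .
\]
Finally, adding independent Poisson variables shows that $|\Psi(\lambda')-\Psi(\lambda)|\le2|\lambda'-\lambda|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Preliminaries}

Assume that $x\to\infty$. We first treat the case $\lambda\ge L\sqrt y$, in which the end of the list is essentially deterministic. Let $U$ be the number of types with $X_i(0)\le x<X_i(1)$. Of the two sets $\ML_t$ and $\{i:X_i(t)>x\}$, one contains the other. Therefore
\[
|Z-U|\le|R_0(x)-y|+|R_1(x)-y| .
\]
By Lemmas \ref{conc} and \ref{threshold}, the right-hand side has mean at most $2\sqrt y+o(\lambda)=o(\lambda)$. By Lemma \ref{local} and \eqref{tail},
\[
\EE U=\sum_{j\le x}G(j)\PP(B_j>x)\sim\lambda\int_0^\infty\PP(\xi>s)\,ds=\frac\lambda{\sqrt{2\pi}} .
\]
As $\lambda\to\infty$, this proves $z\sim\Psi(\lambda)$.

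In the next three subsections we assume that $\lambda<L\sqrt y$. Then $x$ exceeds every power of $L$. Indeed, if $u\ge1$, then $x\ge c/\mu$. If $u<1$, then $\lambda\ge c\theta/\sqrt x$ and $y\le\theta L$, so that $x\ge c\theta/L^3$. By \eqref{crude}, we also have $y\ge L^{40}$ whenever $\lambda\ge L^{-200}$.

We shall apply Lemma \ref{coupling} to the $T+1$ steps from time $-T$ to time $1$, with $k=b_{-T}$. This is possible w.o.p.\ by Lemma \ref{threshold}. We call the walks $Y_i$, $i\in I$, \emph{particles}, and write $\varepsilon:=\varepsilon_{T+1}$. Let $y'$ be $y$ minus the number of types above $I$ at time $-T$. By Lemma \ref{coupling}, w.o.p.\ the list $\ML_t$, $t=0,1$, consists of these types and of the $y'$ largest types in $I$. The variables whose means we compute have second moments bounded by powers of $N$, so events of negligible probability can be ignored.

\subsection{Frequent entries}

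Let $\lambda\ge L^{10}$. Let $U$ be the number of types outside $\ML_0$ with $X_i(1)>b_0$, and let $V$ be the number of types in $\ML_0$ with $X_i(1)\le b_0$. W.o.p.\ both lists have $y$ members. The set $\{i:X_i(1)>b_0\}$ has $y+U-V$ elements, and it contains $\ML_1$ or is contained in it. Counting entries and exits in both cases gives
\[
\min(U,V)\le Z\le\max(U,V).
\]
Proposition \ref{density} applies with $r_*=1/L$. In particular only $o(\lambda)$ types are tied at $b_0$. By the central limit theorem and \eqref{tail}, the conditional means of $U$ and $V$ given the history up to time $0$ are w.o.p.\ Riemann sums equal to $(1+o(1))\lambda/\sqrt{2\pi}$. By negative association the conditional variances are at most the conditional means. Hence $z\sim\lambda/\sqrt{2\pi}\sim\Psi(\lambda)$.

\subsection{The intermediate range}

Let $L^{-200}<\lambda<L^{10}$. Put $T:=\lceil L^{500}\rceil$ and $M:=\lceil L^{10}(1+\lambda)\rceil$. Then $\varepsilon\to0$. Let $Z'$ be the turnover of the list of the $y'$ highest particles between times $0$ and $1$. Let $n_t$ be the number of particles at time $t$ which lie below the $y'$-th one and within distance $2\varepsilon$ of it. W.o.p.\ every type of $I$ which belongs to $\ML_t$ but not to the list of particles is counted by $n_t$. Hence
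\begin{equation}\label{compare}
|Z-Z'|\le n_0+n_1 .
\end{equation}

Call the particles with ranks $y'-M+1,\dots,y'+M$ at time $0$ \emph{inner}. Let $\alpha>\beta$ be the locations of the particles with ranks $y'-M$ and $y'+M+1$. By Proposition \ref{density} and Lemma \ref{coupling}, w.o.p.\ these particles exist, they lie within $CL\sqrt T$ of $a$, and
\[
\alpha-\beta=(1+o(1))\,2M/\lambda .
\]
Condition on the history up to time $-T$, on the set of inner particles, and on the locations of all other particles at time $0$. The inner particles are then independent, and each has its normal density restricted to $(\beta,\alpha)$. The logarithmic derivatives of these densities are $O(L^2/\sqrt T)$, and $ML^2(\alpha-\beta)/\sqrt T\to0$. So the joint density of the inner particles is that of $2M$ independent uniform points, up to a uniform factor $1+o(1)$. This factor changes the means of non-negative variables by a factor $1+o(1)$, and we may assume that the points are uniform.

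Their $2M+1$ spacings can then be written as $e_j/\lambda'$, $|j|\le M$, where $\lambda':=\sum_{|j|\le M}e_j/(\alpha-\beta)$. W.o.p.\ $\lambda'\in[\lambda_-,\lambda_+]$ for deterministic numbers $\lambda_\pm\sim\lambda$. Thus, up to a translation, the inner particles are the points $q_{-M+1},\dots,q_M$ of Section \ref{sec:poisson} with parameter $\lambda'$. Their next steps are independent standard normal variables. In both systems, w.o.p.\ the inner points move by at most $L$, while the remaining points are at distance at least $L^9$ from $q_0$ and move by less than half of their distance. The remaining points therefore do not affect the turnover, and by monotonicity
\[
Z_{\lambda_-}\le Z'\le Z_{\lambda_+}\qquad\text{w.o.p.}
\]
Lemma \ref{poisson} yields $\EE Z'\sim\Psi(\lambda)$. The same description gives $\EE n_0=O(\lambda\varepsilon)$ and, applied at time $1$, also $\EE n_1=O(\lambda\varepsilon)$. By \eqref{compare}, $z\sim\Psi(\lambda)$.

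\subsection{Rare entries}

Let $\lambda\le L^{-200}$. We compare $Z$ with the gain from updating the list,
\[
H:=\sum_{i\in\ML_1}2\sqrt{X_i(1)}-\sum_{i\in\ML_0}2\sqrt{X_i(1)}\ge0 .
\]

\begin{lemma}\label{gain}
$\EE H\sim\lambda/2$.
\end{lemma}

\begin{proof}
By stationarity, the mean of $\sum_{i\in\ML_t}2\sqrt{X_i(t)}$ does not depend on $t$. Hence $\EE H=\EE\sum_{i\in\ML_0}\delta(X_i(0))$. By Lemma \ref{threshold} and \eqref{drift}, it suffices to show that $\EE S\sim\lambda/2$ for $S:=\sum_{i\in\ML_0}d(X_i(0))$. Let $S_*$ be the corresponding sum over all types of size greater than $x$. Lemma \ref{global}(d) states that $\EE S_*\sim\lambda/2$.

If $u$ is bounded, then $y\ge c\theta$, and w.o.p.\ $b_0\sim x$ by Proposition \ref{density}. The sums $S$ and $S_*$ then differ in $|R_0(x)-y|$ terms of order $x^{-1/2}$. The mean difference is $O(\sqrt{y/x})=o(\lambda)$, because $\lambda\ge c\theta/\sqrt x$ and $y\le\theta L$.

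If $u\to\infty$, then $\lambda/2\sim y\mu\sqrt x$ and $y/\sqrt x=o(\lambda)$. Since $S\ge y\mu\sqrt{b_0}$, Lemma \ref{threshold} gives the lower bound. For the upper bound note that w.o.p.\ $b_0\ge x/2$, and then
\[
S\le y\mu\sqrt x+\big(S_*-R_0(x)\mu\sqrt x\big)+y/\sqrt x .
\]
As $\Gamma(x)\sim y$, the right-hand side has mean $\lambda/2+o(\lambda)$.
\end{proof}

Put $T:=\lceil L^{200}/\lambda\rceil$. By \eqref{crude}, $L^{400}\le T\le CL^{201}\sqrt x$. Thus $\varepsilon\le L^C(x^{-1/4}+\theta^{-1/2})$, and $\varepsilon L\to0$.

We first check that w.o.p.\ $|I|\le L^{41}$. If $y\ge L^{40}$, this follows from Proposition \ref{density}, since the window defining $I$ is shorter than $L^8/\lambda$. If $y<L^{40}$, then Lemma \ref{conc} and $R_{-T}(b_{-T})<y$ give $\Gamma(b_{-T})\le CL^{40}$. By \eqref{apriori} and $W(v)\le K\Gamma(v)+1$,
\[
\Gamma(v)-\Gamma(v+\sqrt v)\le CL^2(\Gamma(v)+1)/\sqrt x,\qquad x/4\le v\le K .
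\]
So $\Gamma+1$ at most doubles across the window, whose length is $o(\sqrt x/L^2)$. Another application of Lemma \ref{conc} gives $|I|\le CL^{40}$.

Now condition on a history up to time $-T$ with $|I|\le L^{41}$. W.o.p.\ all particles move by at most $L$ in the last step. Then $Z\le|I|$ and $H\le3L|I|$. The probability that some three particles lie in a common interval of length $12L$ at time $0$ is at most $C|I|^3L^2/T$. This event contributes at most $CL^{167}/T=o(\lambda)$ to the means of $Z$ and $H$.

For an unordered pair $\{i,j\}\subset I$ put $\Delta:=Y_i(0)-Y_j(0)$ and $\Delta':=Y_i(1)-Y_j(1)$. Let $A_{ij}$ be the event that, at time $0$, exactly $y'-1$ of the other particles lie above the midpoint of $Y_i(0)$ and $Y_j(0)$, and none of them lies within distance $6L$ of it. The event $A_{ij}\cap\{|\Delta|\le3L\}$ occurs for at most one pair, namely the pair with ranks $y'$ and $y'+1$. Outside the exceptional events above we have two possibilities.
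\begin{itemize}
\item It occurs for no pair. Then the $y'$ highest particles are more than $3L$ above all others, and $Z=H=0$.
\item It occurs for $\{i,j\}$. Then $\ML_0$ and $\ML_1$ each contain exactly one of $i,j$, and agree otherwise. Unless $|\Delta|\le2\varepsilon$ or $|\Delta'|\le2\varepsilon$, we have
\[
Z=\1_{\{\Delta\Delta'<0\}},\qquad H=|\Delta'|\1_{\{\Delta\Delta'<0\}}+O(\varepsilon).
\]
In any case $Z\le1$ and $H\le3L$.
\end{itemize}
The sum and the difference of $Y_i(0)$ and $Y_j(0)$ are independent. Hence $A_{ij}$, $\Delta$ and $\Delta'-\Delta$ are independent, and the last variable is distributed as $\sqrt2\,\xi$. The variable $\Delta$ is normal with variance $2T$ and mean $O(L^2\sqrt T)$. Its density $p_{ij}$ therefore equals $(1+o(1))p_{ij}(0)$ on $[-3L,3L]$, uniformly in the pair and the history. Moreover
\[
\int\PP\big(s(s+\sqrt2\xi)<0\big)\,ds=\frac2{\sqrt\pi},\qquad
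\int\EE\big(|s+\sqrt2\xi|;\,s(s+\sqrt2\xi)<0\big)\,ds=1 .
\]
Let $Q$ be the mean, over the histories considered, of $\sum_{\{i,j\}}\PP(A_{ij})p_{ij}(0)$. The errors involving $\varepsilon$ contribute $O(\varepsilon LQ)=o(Q)$, and we obtain
\[
z=\Big(\frac2{\sqrt\pi}+o(1)\Big)Q+o(\lambda),\qquad\EE H=(1+o(1))\,Q+o(\lambda).
\]
Lemma \ref{gain} gives $Q\sim\lambda/2$. Thus $z\sim\lambda/\sqrt\pi\sim\Psi(\lambda)$.

\subsection{Completion of the proof}

If $x\to\infty$, every subsequence has a further subsequence which lies in one of the four ranges of $\lambda$ treated above. This proves (i).

For (ii), let $x$ be as in \eqref{par} and $x\to0$. Then $y=\theta(\log(1/\mu)+\log(1/x)+O(1))$. Choose $k\to\infty$ with $k\le1/\mu$ and $\log k=o(\log(1/x))$. By \eqref{apriori} and Lemma \ref{global}(b), the mean number of types satisfies
\[
\Gamma(0)\le C\theta\log k+\Gamma(k)\le\theta\log(1/\mu)+C\theta\log k .
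\]
Hence $y-\Gamma(0)\ge\theta$ for large $N$, and $\Gamma(0)\le C\theta L$. By Lemma \ref{conc}, w.o.p.\ there are fewer than $y$ types in each of the generations $0$ and $1$. In that case $Z$ is the number of innovations in generation $1$, which has mean $N\mu$. Since $Z\le N$, we obtain $z=N\mu+o(1)$. \qed

\end{document}
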